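\documentclass{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremnn}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\Zrat{Z^{\mathrm{rat}}}
\def\lk{\operatorname{lk}}
\def\rank{\operatorname{rank}}
\def\sminus{\smallsetminus}
\def\mat#1#2#3#4{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\begin{document}

\title{On the Seifert rank of knots with trivial Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Teichner found an obstruction, in the 2-loop term of the
Kontsevich integral, to a knot having a Seifert surface whose genus equals the
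rank of its Seifert form. We give a complete obstruction. It is additive, and it
maps the knots with trivial Alexander polynomial onto a free commutative monoid
of infinite rank. In particular, the least difference between rank and genus can
be any natural number.

Every value is attained by ribbon knots whose Kontsevich integral is trivial up
to any given number of loops. The lower bounds are classical, and come from the
derived series of subgroups of the knot group.
\end{abstract}

\maketitle

\section{A quantitative question about Seifert forms}
\label{sec.question}

A knot in $S^3$ is said to have {\em minimal Seifert rank} if one of its Seifert
surfaces has a Seifert form of rank equal to the genus. Such a knot has trivial
Alexander polynomial, and the converse was asserted in \cite[Lemma~2]{F}.
Garoufalidis and Teichner disproved it in \cite[Theorem~1]{GT}. From the 2-loop
part $Q$ of the Kontsevich integral they obtained an epimorphism $\overline Q$
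from the monoid of knots with trivial Alexander polynomial onto an infinitely
generated abelian group, which is zero on knots with minimal Seifert rank.

That theorem does not say by how much the rank can be forced to exceed the
genus, nor whether $\overline Q$ is the only obstruction. To measure the excess,
write $V_\Sigma$ for the Seifert form of a surface $\Sigma$, and $2m(K)$ for the
breadth of the Alexander polynomial $\Delta_K$. Thus $m(K)=0$ exactly when
$\Delta_K=1$.

\begin{definition}
The {\em defect} of a knot $K$ is
$$
\delta(K):=\min_\Sigma\,\bigl(\rank V_\Sigma-g(\Sigma)\bigr)-m(K),
$$
where $\Sigma$ runs through the Seifert surfaces of $K$, of all genera.
\end{definition}

We write $\Zrat$ for the rational form of the Kontsevich integral \cite{GK}. It
is graded by Euler degree, and $Q=\Zrat_2$. Let $\BN=\{0,1,2,\dots\}$.

\begin{theorem}\label{thm.main}
There is an epimorphism $J=(J_2,J_3,\dots)$ from the monoid of knots with trivial
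Alexander polynomial onto the free commutative monoid $\bigoplus_{d\ge2}\BN$ with
the following properties.
\begin{itemize}
\item[(a)] $\delta(K)=\sum_d(d-1)J_d(K)$. In particular, $J(K)=0$ {\em if and
only if} $K$ has minimal Seifert rank, and the defect is additive and takes every
value in $\BN$.
\item[(b)] For every $n$, each value of $J$ is attained by a ribbon knot whose
invariant $\Zrat$ agrees with that of the unknot in all Euler degrees $\le n$.
\end{itemize}
\end{theorem}

The map $(J_2-J_3,J_4-J_5,\dots)$ is an epimorphism onto an infinitely generated
abelian group of the kind found in \cite{GT}. But $J$ itself allows no
cancellation: a connected sum has minimal Seifert rank only if both summands do.
Part (b) shows that $\overline Q$ misses knots of every positive defect, and that
adding finitely many higher loop terms does not help.

Counterexamples to \cite[Lemma~2]{F} also occur for every Seifert matrix that
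leaves room for one.

\begin{theorem}\label{thm.matrix}
Every $2g\times2g$ Seifert matrix with trivial Alexander polynomial and rank
greater than $g$ is a Seifert matrix of a ribbon knot which does not have minimal
Seifert rank.
\end{theorem}

In an appendix we show, by an independent argument, that {\em every} nontrivial
knot $K$ with trivial Alexander polynomial leads to counterexamples. All but
finitely many of its $(p,1)$-cables fail to have minimal Seifert rank, and in fact
$\delta(K_{p,1})/p$ converges to the genus of $K$.

\section{A complete obstruction}
\label{sec.complete}

The invariants derived from solvable covers of the knot complement vanish when
$\Delta_K=1$, because the commutator subgroup of the knot group is then perfect.
For this reason \cite{GT} used a quantum invariant, remarking that no classical
treatment was known. Ohtsuki later found a cabling formula and a genus bound for
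the 2-loop polynomial \cite{O1,O2}. By Theorem~\ref{thm.main}(b), no such formula
can detect our examples. A filtration announced in \cite[Sec.~2.4]{Ga} goes in the
opposite direction to ours, since it subdivides the knots which do have minimal
Seifert rank. The related question of which S-equivalent forms can occur on one
knot is studied in \cite{AFMW,LY} for surfaces of genus one. In that genus, a form
with trivial Alexander polynomial always has minimal rank.

Our approach uses the perfect commutator subgroup itself. Each of its elements
lies arbitrarily deep in the derived series of the fundamental group of a compact
piece of the infinite cyclic cover, provided the piece is long enough. Any Seifert
form gives a linear bound on the length required. On the other hand, the required
length can be bounded from below in a quotient of the knot group.

To a Seifert matrix $V$, that is, an integer matrix with $\det(V-V^T)=1$,
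associate the operator
$$
\Gamma:=(V-V^T)^{-1}V,
$$
which goes back to Seifert \cite{Se}. By a {\em block} of $V$, or of a surface
$\Sigma$ with matrix $V$, we mean a Jordan block of $\Gamma$ over $\BQ$ with
eigenvalue $0$. Let $j_d(\Sigma)$ be the number of blocks of size $d$, and put
$$
r_k(\Sigma):=\sum_{d>k}(d-k)\,j_d(\Sigma)\qquad(k\ge1).
$$
The sequences $(r_1,r_2,\dots)$ and $(j_2,j_3,\dots)$ determine each other
linearly, since $j_d=r_{d-1}-2r_d+r_{d+1}$. Only finitely many of them have a given
value of $r_1$, so the following minimum exists.

\begin{definition}
Choose a Seifert surface $\Sigma$ of $K$ for which
$(r_1(\Sigma),r_2(\Sigma),\dots)$ is lexicographically smallest. Set
$J_d(K):=j_d(\Sigma)$ for $d\ge2$.
\end{definition}

\begin{proposition}[Additivity]\label{prop.add}
For all knots $K_1,K_2,K$ we have
$$
J(K_1\#K_2)=J(K_1)+J(K_2)\quad\text{and}\quad\delta(K)=\sum_d(d-1)J_d(K).
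$$
\end{proposition}

The main work is to bound $J$ from below. We write $F'$, $F''$ and $F^{(k)}$ for
the terms of the derived series of a group $F$, with $F^{(1)}=F'$.

\begin{definition}
An endomorphism $\phi$ of a finitely generated free group $F\neq1$ is {\em
$d$-slow} if $\phi^d(F)\subset F'$ and the map $F/F'\to F'/F''$ induced by $\phi^d$
is injective. We write
$$
\Pi_\phi:=\langle F,t\mid txt^{-1}=\phi(x)\text{ for }x\in F\rangle .
$$
\end{definition}

\begin{proposition}[Obstruction]\label{prop.obstr}
Let $\Delta_K=1$ and $d\ge2$. If the group of $K$ maps onto $\Pi_\phi$ for some
$d$-slow $\phi$, then every Seifert surface of $K$ has a block of size at least
$d$.
\end{proposition}

\begin{proposition}[Realization]\label{prop.real}
Let $V$ be a Seifert matrix with trivial Alexander polynomial whose largest block
has size $d\ge2$, and let $n\ge1$. There is a ribbon knot $K\subset S^3$ such that
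\begin{itemize}
\item $V$ is a Seifert matrix of $K$,
\item $K$ is obtained from the unknot by surgery on one null clasper of degree $n$,
\item the group of $K$ maps onto $\Pi_\phi$ for some $d$-slow $\phi$.
\end{itemize}
\end{proposition}

Null claspers are recalled in Section~\ref{sec.claspers}. The three propositions
give both theorems.

\begin{proof}[Proof of Theorems \ref{thm.main} and \ref{thm.matrix}]
For a matrix with trivial Alexander polynomial, Equation~\eqref{eq.rank} below says
that $\rank V-g=r_1$. So the rank exceeds $g$ exactly when there is a block of size
at least $2$. Theorem~\ref{thm.matrix} now follows from
Propositions~\ref{prop.obstr} and~\ref{prop.real}.

By Proposition~\ref{prop.add}, $J$ is a homomorphism satisfying (a). By
Lemma~\ref{lem.normal} below, for each $d\ge2$ there is a Seifert matrix with
trivial Alexander polynomial and a single block, of size $d$. Realize it by a knot
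$K_d$ as in Proposition~\ref{prop.real}, using a clasper of degree $n+1$. By
Proposition~\ref{prop.obstr}, every Seifert surface of $K_d$ has
$r_k\ge\max(d-k,0)$ for all $k$. Equality holds for the given surface, so $J(K_d)$
is the generator of the $d$th summand. Hence connected sums of the $K_d$ attain
every value. These sums are ribbon, and they are obtained from the unknot by a
sequence of surgeries on null claspers of degree $n+1$. Such surgeries do not change
$\Zrat$ in Euler degrees $\le n$, see (C4) in Section~\ref{sec.claspers}.
\end{proof}

\begin{corollary}
The defect is unbounded on hyperbolic, smoothly slice knots with trivial Alexander
polynomial.
\end{corollary}

\begin{proof}
By Silver and Whitten \cite{SW}, for any knot $K$ there is a hyperbolic knot which
is ribbon concordant to $K$, has the same Alexander module, and has a group mapping
onto that of $K$. For $K=K_d$, this hyperbolic knot has defect at least $d-1$ by
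Proposition~\ref{prop.obstr}.
\end{proof}

\begin{remark}
The definition of $J$ and the proof of Proposition~\ref{prop.add} apply without
change to knots in homology spheres and to connected sums of pairs. Placing our
examples in a small ball shows that $J$ takes all values on the knots with trivial
Alexander polynomial in any fixed homology sphere.
\end{remark}

\begin{remark}
Unlike $\overline Q$, the invariant $J$ is defined by a minimum, and we give no
algorithm for it. Nor do we claim that it determines the value of $\overline Q$.
We also leave open whether every knot with trivial Alexander polynomial is smoothly
concordant to one with minimal Seifert rank.
\end{remark}

\tableofcontents

\section{The blocks of a Seifert surface}
\label{sec.blocks}

Seifert surfaces are compact, connected and oriented. Let $\Sigma$ be one of genus
$g$ for $K$, and let $H=H_1(\Sigma)$. Write $x^\pm$ for the two pushoffs of a class
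$x$, and put $V(x,y)=\lk(x,y^+)$. The intersection form is
$\omega(x,y)=V(x,y)-V(y,x)$. The definition of $\Gamma$ gives
\begin{equation}\label{eq.gamma}
\lk(x,y^+)=\omega(x,\Gamma y),\qquad
\lk(x,y^-)=\omega(x,(\Gamma-1)y),\qquad
\omega(\Gamma x,y)=\omega(x,(1-\Gamma)y).
\end{equation}
Over $\BQ$ an operator is similar to its adjoint. So $\Gamma$ has the same Jordan
block sizes at the eigenvalues $0$ and $1$. Moreover,
$$
\det(V-tV^T)=\prod_\lambda\bigl(\lambda+t(1-\lambda)\bigr),
$$
where $\lambda$ runs through the eigenvalues of $\Gamma$. Hence exactly $2m(K)$
eigenvalues differ from $0$ and $1$, and each of $0$ and $1$ has multiplicity
$g-m(K)$. It follows that
\begin{equation}\label{eq.rank}
r_1(\Sigma)=\rank V-g-m(K),\qquad
2r_k(\Sigma)=\rank\bigl(\Gamma(1-\Gamma)\bigr)^k-2m(K).
\end{equation}

The next lemma is a variant of the trivial Alexander bases of \cite[Sec.~4]{GT}.
Congruence is always over $\BZ$.

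\begin{lemma}\label{lem.normal}
For unipotent $A\in GL_g(\BZ)$, put
$$
V_A:=\mat{0}{A}{A^T-I}{0}.
$$
Up to congruence, the $V_A$ are precisely the Seifert matrices with trivial
Alexander polynomial. The congruence class of $V_A$ depends only on the conjugacy
class of $A$ in $GL_g(\BZ)$, and it is unchanged if the upper left corner is
replaced by any integer matrix. The blocks of $V_A$ have the sizes of the Jordan
blocks of $A$.
\end{lemma}

\begin{proof}
Let $V$ have trivial Alexander polynomial, so that $\Gamma^g(\Gamma-1)^g=0$. The
two factors generate the unit ideal of $\BZ[\Gamma]$. Thus $H=L_0\oplus L_1$, where
$L_0=\ker\Gamma^g$ and $L_1=\ker(\Gamma-1)^g$. Since $1-\Gamma$ is invertible on
$L_0$ and $\Gamma$ is invertible on $L_1$, the last equation in \eqref{eq.gamma}
shows that $\omega$ vanishes on both summands. Therefore they are dual to each
other. Take any basis of $L_1$ together with the dual basis of $L_0$. In this basis
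$V$ becomes $V_A$, where $A$ is the matrix of $\Gamma|L_1$.

Conversely, consider a matrix which agrees with $V_A$ outside the upper left
corner. Block determinants show that it is a Seifert matrix with trivial Alexander
polynomial. Its operator satisfies $\Gamma(0,y)=(0,Ay)$. So the last $g$ basis
vectors span $L_1$, and $\Gamma|L_1=A$. The remaining claims follow from the first
paragraph.
\end{proof}

Let $E$ be an embedded disk which meets $\Sigma$ exactly in its boundary, a curve
in the interior of $\Sigma$. To {\em compress} $\Sigma$ along $E$ means to do
surgery along $E$ and to discard the closed component, if one appears. We allow
$\partial E$ to be inessential.

\begin{lemma}\label{lem.compress}
If $\Sigma'$ is obtained by compressing $\Sigma$, then
$r_k(\Sigma')\le r_k(\Sigma)$ for all $k$.
\end{lemma}

\begin{proof}
We use rational coefficients, and take orthogonal complements with respect to
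$\omega$. We first find a subspace $L\subset L^\perp\subset H$ with
$V(L^\perp,L)=0$, and hence $V(L,L^\perp)=0$, such that the form induced on
$L^\perp/L$ is $V_{\Sigma'}$.

If $\partial E$ does not separate $\Sigma$, let $L$ be spanned by its class. Then
$L^\perp$ is represented by cycles in $\Sigma\sminus\partial E$. These miss $E$, so
they do not link $\partial E$, and $L^\perp/L=H_1(\Sigma')$.

If $\partial E$ separates, the surgery produces $\Sigma'$ and a closed surface $S$.
Then $H=H_1(\Sigma')\oplus H_1(S)$, orthogonally for $\omega$. Let $W$ be the side of
$S$ which does not contain $\Sigma'$, and let $L=\ker(H_1(S)\to H_1(W))$. This is a
Lagrangian in $H_1(S)$, so $L^\perp=H_1(\Sigma')\oplus L$. Classes in $L$ bound in
$W$, and classes in $L^\perp$ can be pushed out of $W$. The direction of the pushoff
is irrelevant, as $\omega(L^\perp,L)=0$. So $L$ is as required.

For $x\in L^\perp$ and $y\in L$, Equation~\eqref{eq.gamma} now gives
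$\omega(x,\Gamma y)=0=\omega(y,\Gamma x)$. Thus $\Gamma$ preserves $L$ and
$L^\perp$, and it induces the operator of $\Sigma'$ on $L^\perp/L$. The rank of an
operator cannot increase on passing to a subquotient. The second equation in
\eqref{eq.rank} finishes the proof.
\end{proof}

We can now imitate the usual proof that the genus is additive.

\begin{proof}[Proof of Proposition \ref{prop.add} (Additivity)]
A lexicographically smallest sequence has the smallest possible $r_1$. So the
formula for $\delta$ follows from \eqref{eq.rank}.

Each $r_k$ is additive under boundary connected sum of surfaces. Conversely, let
$\Sigma$ be any Seifert surface for $K_1\#K_2$, transverse to the decomposing
sphere. The intersection consists of one arc and some circles. In the complement of
the arc, an innermost circle bounds a disk along which we may compress $\Sigma$, and
this lowers the number of circles. We end with a boundary connected sum of Seifert
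surfaces $\Sigma_1,\Sigma_2$ for $K_1,K_2$. By Lemma~\ref{lem.compress},
$$
r_k(\Sigma)\ge r_k(\Sigma_1)+r_k(\Sigma_2)\quad\text{for all }k.
$$
The lexicographic order is compatible with addition, and it refines the termwise
order. Hence the smallest sequence for $K_1\#K_2$ is the sum of the smallest
sequences for $K_1$ and $K_2$.
\end{proof}

\section{Descent in the derived series}
\label{sec.descent}

Let $X$ be the exterior of $K$, let $\pi=\pi_1X$, and let $Y$ be $X$ cut along
$\Sigma$. The infinite cyclic cover of $X$ is a union of copies $Y_i$ of $Y$, where
$Y_i$ lies between lifts $\Sigma_i$ and $\Sigma_{i+1}$ of $\Sigma$, on the positive
side of $\Sigma_i$. For $n\ge1$, let $X_n$ be the part between $\Sigma_{-n}$ and
$\Sigma_n$, and let $P_n$ be the image of $\pi_1X_n$ in $\pi'$. The $P_n$ form an
increasing sequence with union $\pi'$.

\begin{lemma}\label{lem.fast}
Let $\Delta_K=1$ and $e\ge1$. If all blocks of $\Sigma$ have size at most $e$, then
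$P_n\subset(P_{n+ke})^{(k)}$ for all $n,k\ge1$.
\end{lemma}

\begin{proof}
It is enough to show that $H_1(X_n)\to H_1(X_{n+e})$ is zero. This gives the case
$k=1$, and the others follow by iteration.

Identify $H_1(Y)$ with $H$ by Alexander duality and $\omega$. By \eqref{eq.gamma},
the two pushoff maps become $\Gamma$ and $\Gamma-1$. Their images generate $H$. So
by Mayer--Vietoris, $H_1(X_n)$ is generated by the groups $H_1(\Sigma_i)$ with
$|i|\le n$.

Write $[x]_i$ for the copy of $x\in H$ on $\Sigma_i$. In $Y_i$ we have
$[(\Gamma-1)x]_i=[\Gamma x]_{i+1}$. Hence, in the region between $\Sigma_i$ and
$\Sigma_{i+e}$,
\begin{equation}\label{eq.push}
[(\Gamma-1)^ex]_i=[\Gamma^ex]_{i+e}.
\end{equation}
By assumption $\Gamma^e(\Gamma-1)^e=0$. As before,
$H=\ker\Gamma^e\oplus\ker(\Gamma-1)^e$ over $\BZ$. On the first summand $\Gamma-1$ is
invertible, so by \eqref{eq.push} its copy on $\Sigma_i$ dies between $\Sigma_i$ and
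$\Sigma_{i+e}$. On the second summand $\Gamma$ is invertible, so its copy on
$\Sigma_i$ dies between $\Sigma_{i-e}$ and $\Sigma_i$.
\end{proof}

For the opposite estimate we use the following case of a theorem of Cochran and
Harvey, which builds on work of Strebel \cite{St}.

\begin{theoremnn}[{\cite[Thm.~4.1]{CH}}]
Let $f:F\to B$ be a homomorphism of free groups, with $F$ finitely generated. If $f$
is injective on $H_1(-;\BQ)$, then it induces injections
$F/F^{(k)}\to B/B^{(k)}$ for all $k$.
\end{theoremnn}

The statement in \cite{CH} concerns the torsion-free derived series, which for free
groups is the derived series. The rank of $B$ does not matter, because $B$ retracts
onto a finitely generated free factor containing $f(F)$.

\begin{lemma}\label{lem.slow}
A $d$-slow endomorphism $\phi$ is injective. If $x\in F\sminus F'$, then
$\phi^{kd}(x)\notin F^{(k+1)}$ for all $k\ge0$.
\end{lemma}

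\begin{proof}
Apply the theorem to $\phi^d:F\to F'$. It shows that $y\notin F^{(k)}$ implies
$\phi^d(y)\notin F^{(k+1)}$. This gives the second claim by induction. It also gives
the first, since $\bigcap_kF^{(k)}=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.obstr} (Obstruction)]
Since $\phi$ is injective, $\Pi_\phi$ is an ascending HNN extension and contains
$F$. The subgroups $F_j:=t^{-j}Ft^j$ increase with $j$. Their union is the kernel of
the map $\Pi_\phi\to\BZ$ given by the exponent sum of $t$. As
$F_j\subset(F_{j+d})'$, this union is $\Pi_\phi'$.

Let $\rho:\pi\to\Pi_\phi$ be onto, and let $\Sigma$ be a Seifert surface. Let $\mu$
be a meridian through a base point on $\partial\Sigma$, and let $B\subset\pi'$ be
the image of $\pi_1Y_0$. By van Kampen's theorem, $P_n$ is contained in the subgroup
generated by the $\mu^iB\mu^{-i}$ with $|i|\le n$. We have $\rho(\pi')=\Pi_\phi'$ and
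$\rho(\mu)=ut^{\pm1}$ with $u\in\Pi_\phi'$. Since $B$ is finitely generated, some
$F_c$ contains both $u$ and $\rho(B)$. Then $\rho(\mu)^i\in F_{c+|i|}\,t^{\pm i}$ for
all $i\in\BZ$, and therefore
\begin{equation}\label{eq.control}
\rho(P_n)\subset F_{c+n}\quad\text{for all }n.
\end{equation}

Suppose that all blocks of $\Sigma$ have size at most $e:=d-1$. Pick
$x\in F\sminus F'$, and $n$ with $x\in\rho(P_n)$. By Lemma~\ref{lem.fast} and
\eqref{eq.control},
$$
x\in\bigl(F_{c+n+(k+1)e}\bigr)^{(k+1)}\quad\text{for all }k\ge0.
$$
For large $k$ we have $c+n+(k+1)e\le kd$, so $x\in(F_{kd})^{(k+1)}$. Conjugation by
$t^{kd}$ gives $\phi^{kd}(x)\in F^{(k+1)}$, contradicting Lemma~\ref{lem.slow}.
\end{proof}

\section{Tree claspers}
\label{sec.claspers}

Our examples are built by clasper surgery, with the conventions of
\cite[Sec.~5]{GT}. In particular, a tree clasper of degree $n$ has $n$ internal
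trivalent vertices and $n+2$ leaves. We write $M_G$ for the result of surgery on a
clasper $G\subset M$. A clasper in a knot complement is {\em null} if all its leaves
have linking number zero with the knot \cite{GR}. A {\em cap} for a leaf is an
embedded disk which is bounded by the leaf, induces its framing, and misses the rest
of $G$. We write $\gamma_k$ for the terms of the lower central series, so that
$\gamma_2F=F'$.

We need four known facts. For the first three see \cite{Hab,GGP,CT}. The third is
the effect on $\pi_1$ of the correspondence in \cite{CT} between rooted tree claspers
and gropes. The fourth is from \cite{GK}, and is restated in \cite[Thm.~2]{GT}.

\begin{itemize}
\item[(C1)] Clasper surgery on a homology sphere gives a homology sphere. It
preserves the linking numbers of curves in the complement of the clasper.
\item[(C2)] If a leaf of a tree clasper $G$ has a cap $C$, then there is a
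diffeomorphism $M_G\cong M$ which is the identity outside a regular neighborhood $N$
of $G\cup C$.
\item[(C3)] In the situation of (C2), let $G$ have degree $n$. The group $\pi_1N$ is
free on the other leaves $y_0,\dots,y_n$, based along the tree. Suppose that a knot
meets $N$ in one short arc through $C$. The diffeomorphism replaces this arc by one
which differs from it by an element of $\pi_1N$. Modulo $\gamma_{n+2}$ and up to
inversion, that element is the iterated commutator of $y_0,\dots,y_n$ described by
the tree, rooted at the capped leaf.
\item[(C4)] $\Zrat_{2k}$ is a finite type invariant of null-type $2k$. In
particular, it is unchanged by surgery on a null clasper of degree greater than $2k$.
\end{itemize}

\section{The examples}
\label{sec.examples}

\subsection{Slow endomorphisms}

We first show that an endomorphism can be slow even if it is defined by a word
lying very deep in the lower central series. This is what allows claspers of high
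degree. Our convention is $[a,b]=aba^{-1}b^{-1}$.

\begin{lemma}\label{lem.words}
Let $n\ge1$, and let $v(a,b)$ be a word which is congruent modulo $\gamma_{n+2}$ to
$[a,[a,\dots,[a,b]\dots]]^{\pm1}$, with $n$ copies of $a$. Let $F$ be free on
$x_1,\dots,x_d$, where $d\ge2$. Suppose that
$$
\phi(x_i)=x_{i+1}^{m_i}\cdot(\text{a word in }x_{i+2},\dots,x_d)\quad\text{for }i<d,
\qquad \phi(x_d)=v(x_1,\phi(x_1)),
$$
with all $m_i\ne0$. Then $\phi$ is $d$-slow.
\end{lemma}

\begin{proof}
On $F/F'$ the map $\phi$ is nilpotent, with a single Jordan block and with kernel
generated by $x_d$. In particular $\phi^d(F)\subset F'$.

Let $\Lambda=\BZ[F/F']$ act on $B:=F'/F''$ by conjugation. The module $B$ is the
first homology of the maximal abelian cover of a wedge of $d$ circles. So it embeds
in $\Lambda^d$, and is torsion-free over $\Lambda$. The map $\phi$ acts additively on
$B$, and $\phi^d=0$ there. Consequently $f(\phi)$ is injective on $B$ for every
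integer polynomial $f$ with $f(0)\ne0$.

In the free group on $a,b$ we can write $v\equiv p(a,b)\cdot[a,b]$ modulo the second
derived subgroup. Here $p$ is a Laurent polynomial, congruent to $\pm(a-1)^{n-1}$
modulo the $n$th power of the augmentation ideal. In particular $p(a,1)\ne0$. We now
show in turn that three elements of $B$ are nonzero.

The first is $w:=\phi(x_d)=p(x_1,\phi(x_1))\cdot[x_1,\phi(x_1)]$. The elements $x_1$
and $\phi(x_1)$ are independent in $F/F'$. So the coefficient is nonzero in $\Lambda$,
and the commutator is not in $\gamma_3F\supset F''$. Hence $w\ne0$ in $B$.

The second is $\beta:=\phi^d(x_1)$. Put $\beta_i:=\phi^{d-i+1}(x_i)$, so that
$\beta_d=w$ and $\beta_1=\beta$. For $i<d$, the element $\beta_i$ is
$\beta_{i+1}^{m_i}$ times a word in the elements $\phi^{j-i-1}(\beta_j)$ with
$j\ge i+2$. By descending induction, $\beta_i$ lies in $F'$ and has class
$f_i(\phi)w$, for an integer polynomial $f_i$ with $f_i(0)=m_i\cdots m_{d-1}$. Hence
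$\beta\ne0$ in $B$.

The third is $\phi^d(x_d)=v(\alpha,\beta)$, where $\alpha:=\phi^{d-1}(x_1)$. As
$\beta\in F'$, its class is
$$
p(\alpha,1)(\alpha-1)\cdot\beta.
$$
This is nonzero, because $\alpha$ has infinite order in $F/F'$.

Finally, the kernel of the map $F/F'\to B$ induced by $\phi^d$ is $\phi$-invariant.
If it were nonzero, it would contain a nonzero element killed by $\phi$, that is, a
nonzero multiple of $x_d$. We have just excluded this, since $B$ is torsion-free.
\end{proof}

\subsection{A surgery description of the unknot}
\label{sub.unknot}

Let $V$ be a $2g\times2g$ matrix as in Proposition~\ref{prop.real}. By
Lemma~\ref{lem.normal} we may take $V=V_A$, and we are free to conjugate $A$. The
matrix $U:=I-A^{-1}$ satisfies $U^d=0\ne U^{d-1}$. We arrange that
\begin{equation}\label{eq.U}
U\text{ is strictly upper triangular, and }U_{i,i+1}\ne0\text{ for }i<d.
\end{equation}
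To do so, let $U$ act on row vectors, and choose a functional $f$ on $\BZ^g$ which
is nonzero on the image of $U^{d-1}$. The vectors $y$ with $f(yU^k)=0$ for all
$k\ge0$ form an invariant summand. The quotient has rank $d$, and $U^{d-1}$ is
nonzero on it. A nilpotent operator on a lattice has a triangular basis, since the
kernels of its powers are summands. Lift such a basis from the quotient, and follow it
by such a basis of the summand. This gives \eqref{eq.U}.

Let $M=\#^g(S^1\times S^2)$, with its standard spheres $S_1,\dots,S_g$. Let $D$ be a
disk disjoint from the spheres, and let $O=\partial D$. The complement of
$D\cup\bigcup S_i$ is simply connected, and $\pi_1(M\sminus O)$ is free on generators
$x_1,\dots,x_g,t$ dual to $S_1,\dots,S_g,D$. A curve transverse to these surfaces
{\em spells} the word given by its signed intersections with them. Choose any framed
link $R=R_1\cup\dots\cup R_g$ in $M\sminus O$ such that $R_i$ spells, letter by letter,
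$$
t\,x_i\,t^{-1}u_i^{-1},\qquad\text{where }u_i:=x_{i+1}^{U_{i,i+1}}\cdots x_g^{U_{i,g}}.
$$
Let $M_R$ be the result of surgery on $R$.

\begin{lemma}\label{lem.unknot}
There are disjoint spheres $S_i'\subset M\sminus O$ such that $S_i'$ meets $R$
transversely in a single point, which lies on $R_i$. Moreover, $M_R\cong S^3$, and $O$
is unknotted in $M_R$.
\end{lemma}

\begin{proof}
The component $R_i$ meets $S_i$ once, and misses $S_j$ for $j<i$. So $S_1$ meets $R$
only once. Remove the intersections of the other spheres with $R_1$ by tubing them
along $R_1$ to parallel copies of $S_1$, always treating an intersection point adjacent
to $S_1$. Now the second sphere meets $R$ only once. Continuing in this way gives the
$S_i'$.

The regular neighborhoods of the $R_i\cup S_i'$ are disjoint punctured copies of
$S^1\times S^2$, and the surgery turns each of them into a ball. Thus $M$ is the
connected sum of $M_R$ and $g$ copies of $S^1\times S^2$, formed away from $O$. On the
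other hand, the exterior of $O$ in $M$ is the connected sum of a solid torus and $g$
copies of $S^1\times S^2$. By uniqueness of prime decompositions, $M_R$ is $S^3$ and
the exterior of $O$ in it is a solid torus.
\end{proof}

Each $R_i$ meets $D$ in two points of opposite sign. Add a thin tube to $D$ along the
arc between them which spells $x_i$. All these arcs leave $D$ on the same side. We
obtain a surface $\Sigma$ of genus $g$ which misses $R$, and we orient it so that its
positive normal points into the tubes. Performing the surgery in a still thinner
neighborhood of $R$, we view $\Sigma$ as a Seifert surface for $O$ in $M_R$.

\begin{lemma}\label{lem.matrix}
The Seifert matrix of $\Sigma\subset M_R$ is congruent to $V_A$.
\end{lemma}

\begin{proof}
Let $b_i$ be a meridian of the $i$th tube. Let $a_i$ run along that tube in the
direction of $R_i$, and return through $D$. In $H_1(M)$ we have $[a_i]=x_i$ and
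$[b_i]=0$.

The meridians of $R$ bound the punctured spheres $S_i'$, so
$H_1(M\sminus R)\cong H_1(M)$. Under this isomorphism, the framing curve of $R_j$
corresponds to $z_j:=x_j-\sum_kU_{jk}x_k$. In $M_R$, the framing curves are the
meridians of the cores of the surgery tori, and $b_j^+$ is isotopic to the $j$th core
in the complement of $\Sigma$. So, with $b_j$ suitably oriented, $\lk(c,b_j^+)$ is the
coefficient of $z_j$ in $[c]$, for every cycle $c$ on $\Sigma$. Since $A=(I-U)^{-1}$,
we have $x_i=\sum_jA_{ij}z_j$. The Seifert matrix is therefore
$$
\mat{*}{A}{A^T-\varepsilon}{0},
$$
where $\varepsilon$ is the diagonal matrix of the intersection numbers
$\omega(a_i,b_i)=\pm1$. As $A$ is triangular and unipotent, an entry $-1$ of
$\varepsilon$ would contribute a factor $1-2t$ to the Alexander polynomial of the
unknot $O$. Hence $\varepsilon=I$, and Lemma~\ref{lem.normal} applies.
\end{proof}

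\subsection{Realization}

We shall use a clasper with two caps. One shows that the ambient manifold remains
$S^3$, and the other lets us read off a quotient of the knot group. Comparing the two
shows that the knot is ribbon.

\begin{proof}[Proof of Proposition \ref{prop.real} (Realization)]
{\em The clasper.} Take a thin annulus between $R_1$ and its framing parallel. It
meets $D$ in two short arcs. Extend the annulus by two fingers, which follow disjoint
arcs in $D\sminus R$ out to $O$ and end slightly beyond $O$. The new annulus $P$ meets
$R$ only in its boundary component $R_1$. Its other boundary component $\ell$ misses
$D$ and spells $x_1u_1^{-1}$. Give $\ell$ the framing induced by $P$. After surgery on
$R_1$, the annulus closes up to a disk $E$ with boundary $\ell$.

Let $G\subset M\sminus(D\cup R)$ be a tree clasper of degree $n$ whose rooted tree
describes the commutator $[y_1,[y_2,\dots,[y_n,y_0]\dots]]$. We choose it as follows.
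\begin{itemize}
\item The root leaf is a $0$-framed meridian of $R_d$, placed just before the letter
$t$. It bounds a small disk $C$.
\item The leaf $y_0$ is $\ell$, with its edge attached just before the letter $x_1$.
\item The leaves $y_1,\dots,y_n$ are disjoint framed knots, each spelling $x_1$.
\item The edges miss the spheres $S_i$, and $G$ meets $P\cup C$ only in
$\ell\cup\partial C$.
\end{itemize}
The last condition can be met by general position, since $P\cup C$ lies in a thin
neighborhood of a graph. Thus $C$ is a cap for the root leaf in $M$, and $E$ is a cap
for $\ell$ in $M_{R_1}$ and in $M_R$.

Let $K$ be the knot obtained from the unknot $O\subset M_R$ by surgery on $G$. By (C2)
applied to $E$, the ambient manifold is again $S^3$. If the tubes of $\Sigma$ are thin
enough, then $G$ misses $\Sigma$. So $G$ is null, and $\Sigma$ becomes a Seifert surface
for $K$. By (C1) and Lemma~\ref{lem.matrix}, it has Seifert matrix $V$ in a suitable
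basis.

{\em The group.} Now do the surgery on $G$ first, and use the cap $C$ to identify $M_G$
with $M$. This does not affect $D$, or the $R_i$ with $i\ne d$. By (C3), it changes
$R_d$ into a framed knot $R_d^*$ which represents
$$
t\,x_d\,t^{-1}u_d^{-1}\,c(x_1u_1^{-1},x_1,\dots,x_1)^{-1}\in\pi_1(M\sminus O),
$$
where $c(y_0,\dots,y_n)\equiv[y_1,[y_2,\dots,[y_n,y_0]\dots]]^{\pm1}$ modulo
$\gamma_{n+2}$. Write $R^*$ for the new link, so that $(S^3,K)\cong(M_{R^*},O)$.

The group of $K$ is the quotient of $\pi_1(M\sminus(O\cup R^*))$ by the framing curves.
Killing the meridians of $R^*$ as well, we obtain the quotient of $\pi_1(M\sminus O)$ by
the components of $R^*$. Finally, kill $x_{d+1},\dots,x_g$, and let $\bar u_i$ be what
remains of $u_i$. The relations with $i>d$ become trivial, and $\bar u_d=1$. The
resulting group is $\Pi_\phi$, where $F$ is free on $x_1,\dots,x_d$ and
$$
\phi(x_i)=\bar u_i\quad(i<d),\qquad\phi(x_d)=v(x_1,\phi(x_1)),\qquad
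v(a,b):=c(ab^{-1},a,\dots,a).
$$
Commutators of weight $n+1$ are multilinear modulo $\gamma_{n+2}$, so $v$ satisfies the
hypothesis of Lemma~\ref{lem.words}. By that lemma and \eqref{eq.U}, $\phi$ is $d$-slow.

{\em The ribbon disk.} Ignore $O$ for a moment. In $M_{R_1}$, a regular neighborhood
$N$ of $G\cup C\cup E$ is a handlebody. It meets $R_2\cup\dots\cup R_g$ in a single arc
of $R_d$; here we use $d\ge2$. Each of the two caps gives a diffeomorphism $N_G\cong N$
which is the identity on the boundary. The one given by $C$ takes $R_d$ to $R_d^*$, and
the one given by $E$ fixes $R_d$. A diffeomorphism of a handlebody which is the identity
on the boundary is isotopic to the identity relative to the boundary. Hence $R_d^*$ is
isotopic to $R_d$ in $M_{R_1}$, as a framed knot and in the complement of the other
components.

In other words, $R^*$ can be turned into $R$ by ambient isotopies of $M$ and handle
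slides over $R_1$. Carry the disk $D$ along with the isotopies, and make the bands of
the slides miss its boundary by general position. None of these moves changes the
surgered pair. We conclude that $(S^3,K)\cong(M_R,\partial D_1)$ for some embedded disk
$D_1\subset M$, which we take transverse to $R$.

The part of $D_1$ in the exterior of $R$ is a connected planar surface. Its boundary
consists of $K$ and some meridians of $R$. These meridians bound disjoint parallel
copies of the punctured spheres $S_i'$, so they form an unlink in $M_R$. The planar
surface exhibits $K$ as a fusion of this unlink. Thus $K$ is ribbon.
\end{proof}

\appendix

\section{Long cables have large defect}

Let $K_{p,q}$ denote the $(p,q)$-cable of $K$, where $p\ge2$ is the winding number and
$q$ is prime to $p$. The following result needs no assumption on the Alexander
polynomial.

\begin{theorem}\label{thm.cable}
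For every nontrivial knot $K$ there is a constant $h$ such that, for all $p$ and $q$,
$$
(p-h)\bigl(g(K)-m(K)\bigr)\le\delta(K_{p,q})\le p\bigl(g(K)-m(K)\bigr).
$$
In particular, if $\Delta_K=1$ and $p>h$, then $K_{p,1}$ has trivial Alexander
polynomial but does not have minimal Seifert rank.
\end{theorem}

We cut a Seifert surface along the companion torus, as in Schubert's computation of the
genus of a cable \cite{Sch}. The constant comes from Haken's finiteness theorem
\cite[Ch.~III]{Ja}: there is a bound $h$ on the number of disjoint, pairwise nonparallel,
incompressible Seifert surfaces in the exterior $X$ of $K$. We also use that a two-sided
essential surface in a cable space is isotopic to a vertical or a horizontal one
\cite[Ch.~VI]{Ja}.

\begin{proof}[Proof of Theorem \ref{thm.cable}]
Put $g_0=(p-1)(|q|-1)/2$. The cabling formula
$\Delta_{K_{p,q}}(t)=\Delta_K(t^p)\Delta_{T_{p,q}}(t)$ gives
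\begin{equation}\label{eq.mcable}
m(K_{p,q})=p\,m(K)+g_0.
\end{equation}
The cable has a Seifert surface of genus $p\,g(K)+g_0$, and the rank of a Seifert form
is at most twice the genus. This proves the upper bound.

For the lower bound, take a Seifert surface $\Sigma$ of the cable with
$r_1(\Sigma)=\delta(K_{p,q})$. By Lemma~\ref{lem.compress} we may assume that it is
incompressible. Isotope it to meet the incompressible torus $T=\partial X$ in as few
curves as possible. Then its pieces on both sides of $T$ are essential.

Let $P$ be the part of $\Sigma$ in the cable space. It contains $\partial\Sigma$, whose
slope $0$ differs from the fiber slope $pq$. So $P$ is horizontal. Each component of a
horizontal surface meets both boundary tori, so $P$ is connected. The Seifert fibers can
be oriented coherently, so $P$ is a fiber of a fibration over the circle, and the curves
of $P\cap T$ are coherently oriented. Their sum is homologous to the longitude of the
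cable, so they are $p$ longitudes of $K$. The base orbifold is an annulus with one cone
point of order $p$, and $P$ covers it with degree $p|q|$. Hence $\chi(P)=-|q|(p-1)$, and
$P$ has genus $g_0$.

A component of $\Sigma\cap X$ with $k$ boundary curves represents $k$ times a generator
of $H_2(X,\partial X)$. Here $k\ge1$, since $\Sigma$ is connected. A connected
nonseparating surface represents a primitive class, so $k=1$. Thus $\Sigma\cap X$
consists of $p$ disjoint incompressible Seifert surfaces $\Sigma_1,\dots,\Sigma_p$ of
$K$, which we number cyclically along a meridian. They are homologous, so every loop has
the same intersection number with all of them. It follows that they cut $X$ into $p$
regions $Y_i$, where $Y_i$ lies between $\Sigma_i$ and $\Sigma_{i+1}$, on the positive
side of $\Sigma_i$, and meets $T$ in one annulus.

At most $h$ of the $Y_i$ fail to be products $\Sigma_i\times[0,1]$. Indeed, an
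incompressible Seifert surface inside such a product is parallel to its ends
\cite[Sec.~3]{W}. So the surfaces $\Sigma_i$ for which $Y_i$ is not a product are
pairwise nonparallel.

Let $Y$ be the exterior of the cable cut along $\Sigma$. It is the union of
$P\times[0,1]$ and the $Y_i$. Each $Y_i$ is attached along one annulus, whose core is
null-homologous in $Y_i$. Let $\widehat P$ be $P$ with the curves $P\cap T$ capped off
by disks. By Mayer--Vietoris,
$$
H_1(\Sigma)=H_1(\widehat P)\oplus\bigoplus_iH_1(\Sigma_i),\qquad
H_1(Y)=H_1(\widehat P)\oplus\bigoplus_iH_1(Y_i).
$$
The positive pushoff respects these sums, and is the identity on $H_1(\widehat P)$.
Hence the nullity of $V_\Sigma$ is $\sum_ik_i$, where $k_i$ is the rank of the kernel of
$H_1(\Sigma_i)\to H_1(Y_i)$. Together with \eqref{eq.rank} and \eqref{eq.mcable}, this
gives
$$
r_1(\Sigma)=g(\Sigma)-m(K_{p,q})-\sum_ik_i=\sum_{i=1}^p\bigl(g(\Sigma_i)-m(K)-k_i\bigr).
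$$
Since $Y_i$ lies in $X$ cut along $\Sigma_i$, the number $k_i$ is at most the nullity of
$V_{\Sigma_i}$. That nullity is $g(\Sigma_i)-m(K)-r_1(\Sigma_i)$, so every term of the
sum is nonnegative. If $Y_i$ is a product, then $k_i=0$ and the term is at least
$g(K)-m(K)$. There are at least $p-h$ such terms.
\end{proof}

\end{document}
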